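\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dif}{\,\mathrm{d}}
\newcommand*{\inv}{^{-1}}

\begin{document}
\title[A short proof of the return times theorem]{A short proof of the return times theorem\\ for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We deduce the return times theorem for locally compact second countable amenable groups directly from the pointwise ergodic theorem.
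The proof rests on the Hahn--Banach theorem and works along every tempered F\o{}lner sequence.
\end{abstract}
\maketitle

\section{Introduction}
A bounded sequence $(c_{n})$ is a \emph{good weight} if the averages
\[
\frac1N \sum_{n=1}^{N} c_{n} h(S^{n}y)
\]
converge almost everywhere whenever $(Y,S)$ is a measure-preserving system and $h\in L^{\infty}(Y)$.
According to Bourgain's return times theorem, sampling a bounded function along a typical orbit of an ergodic system produces a good weight.
The standard proof, due to Bourgain, Furstenberg, Katznelson, and Ornstein (BFKO) \cite{BFKO}, splits off the Kronecker factor and handles its complement by building many nearly orthogonal layers out of pieces of the weight.
Rudolph \cite{Rud} recast that argument in terms of joinings, and there are harmonic analysis proofs that give further information \cite{DLTT,Kra}; see \cite{AP} for a survey.
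The BFKO argument was carried over to a class of discrete amenable groups by Ornstein and Weiss \cite{OW}.
Zorin-Kranich \cite{ZK} used random coverings to reach all locally compact second countable (lcsc) amenable groups, with averages taken along tempered strong F\o{}lner sequences.

Here we give a short proof of Zorin-Kranich's theorem.
Its only input from ergodic theory is the statement of the Lindenstrauss pointwise ergodic theorem \cite{Lin}, that is, the case of a constant weight, which is also quoted in \cite{ZK}.
The deduction involves no covering lemma, layer construction, or transference, and it makes no use of the Kronecker factor or the Wiener--Wintner theorem.
It also shows that the F\o{}lner sequence need not be strong.
For $\Z$ the input is just Birkhoff's theorem, and the argument appears to be new in that case too.

Following Lesigne, Mauduit, and Moss\'e \cite[\S 4]{LMM} and Zorin-Kranich, we pass through a condition on an individual weight.
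They ask that the correlations of the weight with most of its translates become small.
We ask only that these correlations stop oscillating, and this is why no decomposition of the weight is needed.

Let $G$ be a lcsc group with left Haar measure $|\cdot|$, and fix a tempered F\o{}lner sequence $(F_{n})$ in $G$ (Definition~\ref{def:folner}).
We write $\E_{g\in F_{n}}$ for the Haar average over $F_{n}$ and $B(G)$ for the space of bounded Borel functions on $G$.
Until Section~\ref{sec:rtt} all functions are real-valued.
The \emph{upper mean} of $\phi\in B(G)$ is
\[
M(\phi) := \limsup_{n} \E_{g\in F_{n}}\phi(g).
\]
Given a Borel weight $c:G\to[-1,1]$ and a function $\phi$ on any space on which $G$ acts, put
\[
A_{n}\phi(z) := \E_{g\in F_{n}} c(g)\phi(gz),
\qquad
O_{L,R}\phi := \max_{L\leq m,n\leq R} |A_{m}\phi-A_{n}\phi|.
\]
This applies in particular to the action of $G$ on itself by left multiplication, for which $A_{n}c(a)=\E_{g\in F_{n}}c(g)c(ga)$.
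The condition that we impose on $c$ is
\begin{equation}
\tag{C}
\label{eq:cond}
\lim_{L\to\infty}\ \sup_{R\geq L}\ M(O_{L,R}c) = 0.
\end{equation}
It holds along typical orbits, and it makes the weight good.

\begin{lemma}
\label{lem:ae}
Suppose that $(X,\mu,G)$ is an ergodic measure-preserving system and $f:X\to[-1,1]$ is Borel.
Then \eqref{eq:cond} holds with $c(g)=f(gx)$ for a.e.\ $x\in X$.
\end{lemma}

\begin{theorem}
\label{thm:criterion}
If a Borel function $c:G\to[-1,1]$ satisfies \eqref{eq:cond}, then $A_{n}h$ converges a.e.\ for every measure-preserving system $(Y,\nu,G)$ and every $h\in L^{1}(Y)$.
\end{theorem}

Combining the two statements gives the main result, which contains \cite[Theorem 1.3]{ZK}.

\begin{theorem}
\label{thm:rtt}
Suppose that $(F_{n})$ is a tempered F\o{}lner sequence in a lcsc group $G$, that $(X,\mu,G)$ is an ergodic measure-preserving system, and that $f\in L^{\infty}(X)$.
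Then there is a conull set $\tilde X\subset X$ with the following property.
For every $x\in\tilde X$, every measure-preserving system $(Y,\nu,G)$, and every $h\in L^{1}(Y)$, the limit
\[
\lim_{n\to\infty}\E_{g\in F_{n}} f(gx)h(gy)
\]
exists for a.e.\ $y\in Y$.
\end{theorem}

The new step is the proof of Theorem~\ref{thm:criterion}.
A positive operator that commutes with the averages $A_{n}$ carries bounds on their oscillation from $G$ to $Y$, so it maps $c$ to a function whose weighted averages converge.
There are so many such operators that a function orthogonal to all these images of $c$ has weighted averages tending to zero.

\section{Background}
\subsection{F\o{}lner sequences}
\begin{definition}
\label{def:folner}
Compact sets $F_{n}\subset G$ of positive measure form a \emph{F\o{}lner sequence} if $|F_{n}\Delta KF_{n}|=o(|F_{n}|)$ for each nonempty compact $K\subset G$.
The sequence is \emph{tempered} if $|\bigcup_{i<n}F_{i}\inv F_{n}|=O(|F_{n}|)$.
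\end{definition}
These are the weak F\o{}lner sequences of \cite{ZK}.
A \emph{strong} F\o{}lner sequence is required to satisfy $|\partial_{K}F_{n}|=o(|F_{n}|)$ for each compact $K$, where $\partial_{K}F$ is the set of $g$ for which $Kg$ meets both $F$ and its complement.
Since $F\Delta KF\subset\partial_{K\inv\cup\{e\}}F$ for nonempty $K$, such sequences are covered by Definition~\ref{def:folner}.

\subsection{Lindenstrauss ergodic theorem}
By a \emph{measure-preserving system} we mean a jointly measurable, measure-preserving action of $G$ on a standard Borel probability space.
Standardness plays no role outside the following quoted result.

\begin{theorem}[{\cite[Theorem 1.2]{Lin}}]
\label{thm:pet}
Let $(F_{n})$ be a tempered F\o{}lner sequence, $(Y,\nu,G)$ a measure-preserving system, and $\psi\in L^{1}(Y)$.
Then $\E_{g\in F_{n}}\psi(gy)$ converges for a.e.\ $y\in Y$.
If the system is ergodic, then the limit equals $\int\psi\dif\nu$ a.e.
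\end{theorem}

By Fubini's theorem the averages of $\psi$, with or without a bounded weight, are defined a.e., and changing $\psi$ on a null set changes them only on a null set.
Theorem~\ref{thm:pet} for $|\psi|$ and Fatou's lemma give
\begin{equation}
\label{eq:limsup}
\int_{Y}\limsup_{n}\E_{g\in F_{n}}|\psi(gy)|\dif\nu(y) \leq \|\psi\|_{1}.
\end{equation}

\subsection{Generic points}
A point $x$ of an ergodic system $(X,\mu,G)$ is \emph{generic} for a bounded Borel function $u$ if $\E_{g\in F_{n}}u(gx)\to\int u\dif\mu$.
We need $x$ to be generic for functions that themselves depend on $x$.
As in \cite[\S 2.2]{ZK}, this is arranged using the separability of $L^{1}(G)$.

\begin{proof}[Proof of Lemma~\ref{lem:ae}]
Let $\mathcal{U}$ be the family of all functions on $X$ of the form
\[
\xi\mapsto\max_{1\leq i\leq r}\Big|\int_{G}k_{i}(g)f(g\xi)\dif g\Big|,
\qquad r\geq 1,\quad k_{1},\dots,k_{r}\in L^{1}(G).
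\]
Since $|f|\leq 1$ and $L^{1}(G)$ is separable, $\mathcal{U}$ is separable in the supremum norm.
Genericity passes to uniform limits, so by Theorem~\ref{thm:pet} a.e.\ $x$ is generic for all members of $\mathcal{U}$ simultaneously.
Next, apply Theorem~\ref{thm:pet} to $f\otimes f$ and the diagonal action on $(X\times X,\mu\times\mu)$.
By Fubini's theorem, for a.e.\ $x$ the averages $\E_{g\in F_{n}}f(gx)f(g\xi)$ converge for a.e.\ $\xi$.

Fix $x$ with both properties and let $c(g)=f(gx)$.
Then $A_{n}f$ converges a.e.\ on $X$.
We have $A_{n}c(a)=A_{n}f(ax)$, hence $O_{L,R}c(a)=O_{L,R}f(ax)$, for all $a\in G$.
Since $O_{L,R}f\in\mathcal{U}$,
\[
M(O_{L,R}c)
= \int_{X}O_{L,R}f\dif\mu
\leq \int_{X}\sup_{m,n\geq L}|A_{m}f-A_{n}f|\dif\mu.
\]
The right-hand side does not depend on $R$, and it tends to $0$ as $L\to\infty$ by dominated convergence.
\end{proof}

\section{Cauchy criterion for good weights}
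In this section we fix a Borel function $c:G\to[-1,1]$ and a measure-preserving system $(Y,\nu,G)$, which need not be ergodic.

The operator in the next lemma is a finitely additive analog of the Markov operator of a joining \cite[Chapter 6]{Gla}, and it is constructed in the same way as a Banach limit.
The idea of studying pairs of orbits through the joinings that they generate goes back to Furstenberg \cite{Fur}.
Considering all joinings with a given system at once is a familiar device from disjointness theory; see \cite{LPT} and, in connection with pointwise convergence, \cite{LRR}.
We do not use any results from these works.

\begin{lemma}
\label{lem:operator}
For every $h\in L^{2}(Y)$ there is a linear map $P:B(G)\to L^{2}(Y)$ such that
\begin{enumerate}
\item\label{it:corr} $\langle Pc,h\rangle=\int_{Y}(\limsup_{n}A_{n}h)^{+}\dif\nu$,
\item\label{it:pos} $P\phi\geq 0$ and $\int_{Y}P\phi\dif\nu\leq M(\phi)$ whenever $\phi\geq 0$,
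\item\label{it:comm} $PA_{m}=A_{m}P$ for every $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\phi\in B(G)$ and a square integrable Borel function $\psi:Y\to\R$, let $[\phi,\psi]$ denote the function $(g,y)\mapsto\phi(g)\psi(gy)$ on $G\times Y$.
On the linear span of these functions define
\[
p(H) := \int_{Y}\Big(\limsup_{n}\E_{g\in F_{n}}H(g,y)\Big)^{+}\dif\nu(y).
\]
By \eqref{eq:limsup} this is a finite sublinear functional, and $p(\pm[\phi,\psi])\leq\|\phi\|_{\infty}\|\psi\|_{2}$.
The Hahn--Banach theorem provides a linear functional $\lambda\leq p$ with $\lambda([c,h])=p([c,h])$.
Since $|\lambda([\phi,\psi])|\leq\|\phi\|_{\infty}\|\psi\|_{2}$, the Riesz representation theorem gives a linear map $P:B(G)\to L^{2}(Y)$ with
\[
\langle P\phi,\psi\rangle=\lambda([\phi,\psi]).
\]

Property \eqref{it:corr} holds by the choice of $\lambda$.
If $\phi,\psi\geq 0$, then
\[
-\langle P\phi,\psi\rangle\leq p(-[\phi,\psi])=0
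\quad\text{and}\quad
\langle P\phi,1\rangle\leq p([\phi,1])=M(\phi),
\]
which proves \eqref{it:pos}.

For \eqref{it:comm}, note that the adjoint of $A_{m}$ on $L^{2}(Y)$ is $A_{m}^{*}\psi(y)=\E_{s\in F_{m}}c(s)\psi(s\inv y)$.
Let $|\phi|,|\psi|\leq 1$ and $H:=[A_{m}\phi,\psi]-[\phi,A_{m}^{*}\psi]$, so that
\[
H(g,y)=\E_{s\in F_{m}}c(s)\big(\phi(sg)\psi(gy)-\phi(g)\psi(s\inv gy)\big).
\]
Average over $g\in F_{n}$ and substitute $s\inv g$ for $g$ in the first term.
For every $y$ we get
\begin{align*}
|\E_{g\in F_{n}}H(g,y)|
&=\Big|\E_{s\in F_{m}}\frac{c(s)}{|F_{n}|}\int_{G}(1_{sF_{n}}-1_{F_{n}})(g)\,\phi(g)\psi(s\inv gy)\dif g\Big|\\
&\leq\E_{s\in F_{m}}\frac{|sF_{n}\Delta F_{n}|}{|F_{n}|}.
\end{align*}
As $n\to\infty$ this tends to $0$, by the F\o{}lner property and dominated convergence.
Thus $p(H)=p(-H)=0$, which forces $\lambda(H)=0$.
This means that
\[
\langle PA_{m}\phi,\psi\rangle=\langle P\phi,A_{m}^{*}\psi\rangle=\langle A_{m}P\phi,\psi\rangle,
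\]
and \eqref{it:comm} follows because bounded functions are dense in $L^{2}(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $V$ be the space of those $v\in L^{2}(Y)$ for which $A_{n}v$ converges a.e.
For $h\in L^{1}(Y)$ and $v\in V$, inequality \eqref{eq:limsup} gives
\[
\int_{Y}\big(\limsup_{n}A_{n}h-\liminf_{n}A_{n}h\big)\dif\nu
\leq 2\int_{Y}\limsup_{n}|A_{n}(h-v)|\dif\nu
\leq 2\|h-v\|_{1}.
\]
Hence $V$ is closed in $L^{2}(Y)$, and the theorem will follow once we know that $V=L^{2}(Y)$.
It therefore suffices to show that $V^{\perp}=\{0\}$.

Let $h\in V^{\perp}$, and let $P$ be the operator given by Lemma~\ref{lem:operator}.
For $L\leq m,n\leq R$, apply $P$ to the inequalities $\pm(A_{m}c-A_{n}c)\leq O_{L,R}c$.
Since $P$ is positive and commutes with the averages, we obtain
\[
O_{L,R}(Pc)\leq P(O_{L,R}c)\quad\text{a.e.}
\]
Integrate, use property \eqref{it:pos}, and let $R\to\infty$.
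By monotone convergence,
\[
\int_{Y}\sup_{m,n\geq L}|A_{m}Pc-A_{n}Pc|\dif\nu\leq\sup_{R\geq L}M(O_{L,R}c).
\]
The integrand decreases in $L$, and the right-hand side tends to $0$ by \eqref{eq:cond}.
So $(A_{n}Pc)$ is a.e.\ a Cauchy sequence, that is, $Pc\in V$.
Now property \eqref{it:corr} yields
\[
\int_{Y}\big(\limsup_{n}A_{n}h\big)^{+}\dif\nu=\langle Pc,h\rangle=0.
\]
Thus $\limsup_{n}A_{n}h\leq 0$ a.e.\ for every $h\in V^{\perp}$.
Applying this to $-h$ as well, we see that $A_{n}h\to 0$ a.e.
In particular $h\in V$, and therefore $h=0$.
\end{proof}

\begin{remark}
The same proof gives the BFKO orthogonality criterion in the form of \cite[Theorem 1.2]{ZK}.
Put $O'_{L,R}\phi:=\max_{L\leq n\leq R}|A_{n}\phi|$.
The hypothesis of that criterion is that, for each $\delta>0$, all large $L$, and all $R\geq L$, the set $\{O'_{L,R}c<\delta\}$ has lower density greater than $1-\delta$ along $(F_{n})$.
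This implies $M(O'_{L,R}c)\leq 2\delta$.
Replace $O$ by $O'$ in the argument above, and replace $V$ by the space of $v\in L^{2}(Y)$ with $A_{n}v\to 0$ a.e., which is again closed by \eqref{eq:limsup}.
The conclusion becomes $A_{n}h\to 0$ a.e.\ for all $h\in L^{1}(Y)$.
\end{remark}

\section{Return times theorem}
\label{sec:rtt}
Functions may now be complex-valued.

\begin{proof}[Proof of Theorem~\ref{thm:rtt}]
By Fubini's theorem, two Borel representatives of $f$ give, for a.e.\ $x$, weights $g\mapsto f(gx)$ that agree a.e.\ on $G$.
Using also linearity in $f$ and in $h$, we may therefore assume that $f:X\to[-1,1]$ is Borel and that $h$ is real-valued.
Let $\tilde X$ be the conull set from Lemma~\ref{lem:ae}; it is chosen without reference to $Y$ or $h$.
For $x\in\tilde X$ the weight $c(g)=f(gx)$ satisfies \eqref{eq:cond}, and Theorem~\ref{thm:criterion} gives the required convergence.
\end{proof}

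The Wiener--Wintner theorem, which is an ingredient of the proof in \cite{ZK}, now comes out as a consequence by the usual equicontinuity argument.

\begin{corollary}[Wiener--Wintner theorem]
In the setting of Theorem~\ref{thm:rtt}, let $x\in\tilde X$.
Then the averages $\E_{g\in F_{n}}f(gx)\phi(\chi(g)\omega)$ converge for every continuous homomorphism $\chi$ from $G$ to a compact group $\Omega$, every $\phi\in C(\Omega)$, and every $\omega\in\Omega$.
\end{corollary}
\begin{proof}
By the Peter--Weyl theorem and uniform approximation we may assume that $\phi$ factors through a finite-dimensional unitary representation, and hence that $\Omega=U(d)$.
Theorem~\ref{thm:rtt}, applied to the action of $G$ on $\Omega$ by left translations, gives convergence for Haar-a.e.\ $\omega$, and so on a dense set.
The averages are equicontinuous in $\omega$, so they converge everywhere.
\end{proof}

\end{document}
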